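# Disjoint chorded cycles linearly below the Ore-degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph with at least $4k$ vertices and minimum Ore-degree $\sigma_2\ge 6k-1$ has $k$ disjoint chorded cycles. The exceptional graphs are known for $\sigma_2\ge 6k-3$. We characterize them for $\sigma_2\ge 6k-2d-1$ whenever $1\le d\le k/500-50$. Each of them becomes bipartite after deleting at most $2d-1$ vertices, and this is best possible. For $\sigma_2\ge 6k-5$ and large $k$ we list them explicitly.

## 1. Introduction

Graphs are finite and simple, and "disjoint" means vertex-disjoint. Let $\sigma_2(G)$ be the minimum degree sum of two nonadjacent vertices, and let $\nu(G)$ be the maximum number of disjoint chorded cycles. A *diamond* is a chorded 4-cycle and a *hexagon* is a chorded 6-cycle. Neither need be induced.

### Previous results

Let $G$ have $n\ge 4k$ vertices.

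- Finkel [5] proved that $\delta(G)\ge 3k$ implies $\nu(G)\ge k$.
- Chiba, Fujita, Gao and Li [2] proved that $\sigma_2(G)\ge 6k-1$ suffices.
- Molla, Santana and Yeager [12] proved that for $k\ge2$ and $\sigma_2(G)\ge 6k-2$, the only graphs with $\nu(G)<k$ are $K_{3k-1,n-3k+1}$ and $K_{1,3k-2,3k-2}$.
- Kostochka, Yager and Yu [8] characterized the graphs with $\sigma_2(G)\ge 6k-3$ and $\nu(G)<k$.

To my knowledge, the last result is the strongest of its kind. Sufficient conditions of other types appear in [4, 6, 11].

### New results

We go below $6k$ by an amount linear in $k$. The obstruction is as follows.

Let $(A,B,Z)$ be a partition of $V(G)$, with empty parts allowed. A *piece* is one of the following subgraphs, each with a *gain* in $\mathbb Z^2$:

- a vertex of $Z$, with gain $(2,1)$ or $(1,2)$, as we choose;
- a path with $i\in\{1,2\}$ edges that lies inside $B$, with gain $(i,0)$, or inside $A$, with gain $(0,i)$;
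- a diamond $D$ in $G-Z$, with gain $(3-|D\cap A|,\,3-|D\cap B|)$.

The partition is a **$k$-barrier** if no family of disjoint pieces, including the empty family, has total gain $(\alpha,\beta)$ with
$$|A|+\alpha\ge 3k\qquad\text{and}\qquad |B|+\beta\ge 3k.$$
Its **width** is $|Z|$ plus the vertex cover number of $G[A]\cup G[B]$. Every piece contains a vertex of $Z$ or an edge of $G[A]\cup G[B]$. So for width $w$, the definition involves only families of at most $w$ pieces.

**Theorem 1.** *Let $d\ge1$ and $k\ge 500(d+50)$ be integers. Let $G$ be a graph with $n\ge4k$ vertices and $\sigma_2(G)\ge 6k-2d-1$. Then $\nu(G)<k$ if and only if $G$ has a $k$-barrier of width at most $2d-1$.*

*In particular, if $\nu(G)<k$, then $G$ can be made bipartite by deleting at most $2d-1$ vertices.*

For large $k$ this covers all graphs with $n\ge 4k$ and $\sigma_2\ge 5.996k+101$. The case $d=2$ settles the next two values of $\sigma_2$ after [8], and includes minimum degree $3k-2$.

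**Theorem 2.** *Let $k\ge 26000$, and let $G$ have $n\ge4k$ vertices and $\sigma_2(G)\ge6k-5$. Then $\nu(G)<k$ if and only if $G$ is a spanning subgraph of one of the following graphs.*

- **(a)** *$K_{3k-1,n-3k+1}$, or a graph obtained from a spanning subgraph of it by adding, in the first class, one edge whose ends have at most one common neighbour.*
- **(b)** *$K_{3k-2,n-3k+2}$ with a star or a triangle added in the first class, or with one edge added in the second class.*
- **(c)** *$K_{3k-2,3k-1}$ with a star or a triangle added in the larger class.*
- **(d)** *$K_{1,3k-3,3k-3}$ with a star or a triangle added in one class of size $3k-3$.*
- **(e)** *$K_{1,1,3k-4,3k-4}$ or $K_{1,1,1,3k-5,3k-5}$.*

Unlike [8, 12], these theorems require $k$ to be large. The constants $500$ and $50$ are not optimized.

### Sharpness

*The bound $2d-1$ is attained for every $d$.* A chorded cycle of length at most five spans a triangle. Hence:

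> $(\ast)$ If $\nu(G)\ge k$ and $G$ has at most $t$ disjoint triangles, then $n\ge 6k-2t$.

The graph $K_{2d-1,\,3k-3d+1,\,3k-3d+1}$ has minimum degree $3k-d$ and $6k-4d+1$ vertices, so it has $\nu<k$ by $(\ast)$. Making it bipartite requires deleting $2d-1$ vertices.

*A linear bound on $d$ is necessary.* We use a construction of the kind in [10]. Let $3\mid k$, and join an independent set of size $4k/3$ to the disjoint union of $K_{8k/3-1}$ and a vertex $v$. Then $n=4k$ and $\sigma_2=16k/3-2$. Since $v$ is in no triangle, $\nu<k$. At least $8k/3-3$ deletions are needed to make this graph bipartite, so the conclusion of Theorem 1 fails for $d=k/3+1$.

*A packing condition is unavoidable.* Let $H$ have $4j$ vertices, where $j<k$. Join an independent set $S$ of size $3(k-j)$ to the disjoint union of $H$ and $3k$ isolated vertices. The minimum degree is $3k-3j$. A chorded cycle with $2$, $1$ or $0$ vertices in $S$ has at least $2$, $3$ or $4$ vertices in $H$, respectively. It follows that $\nu\ge k$ exactly when $H$ has $j$ disjoint diamonds, which is NP-complete to decide [7].

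## 2. Tools

We write $\deg(v,S)$ for the number of neighbours of $v$ in $S$, and $e(S)$ and $e(S,T)$ for the numbers of edges inside $S$ and between $S$ and $T$. A vertex *misses* its non-neighbours. It is *complete to* $S$ if it is adjacent to every vertex of $S$. We often use the fact that adjacent vertices in a diamond-free graph have at most one common neighbour.

Besides Hall's theorem and Finkel's theorem, we use three published results.

- **Dirac [3].** A graph with $N\ge3$ vertices and minimum degree at least $N/2$ is Hamiltonian.
- **Andrásfai, Erdős and Sós [1].** A triangle-free graph with $N$ vertices and minimum degree greater than $2N/5$ is bipartite.
- **Kostochka and Yu [9]** (a special case). A graph with $N$ vertices and $\sigma_2\ge 4N/3-1$ contains $\lfloor N/4\rfloor$ disjoint diamonds.

By Finkel's theorem with $k=1$, a graph without chorded cycles is 2-degenerate. So on $N$ vertices it has at most $2(N-1)$ edges.

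**Lemma 3.** *Every graph $G$ with a $k$-barrier has $\nu(G)<k$.*

*Proof.* Let $C$ be a chorded cycle with $a$ vertices in $A$ and $b$ in $B$. We find disjoint pieces within $V(C)$ whose total gain is at least $(3-a,3-b)$ coordinatewise. Summing over $k$ disjoint chorded cycles would then contradict the definition of a barrier. By symmetry, assume $a\le b$.

If $C$ has at least two vertices in $Z$, two of them give $(3,3)$. If it has exactly one, then $b\ge2$. Use that vertex with gain $(2,1)$, and if $a=0$ also use an edge of $C$ inside $B$.

Suppose $C$ avoids $Z$. If $|C|=4$, then $C$ is itself a piece. Otherwise $b\ge3$, and nothing is needed if $a\ge3$. Inside $B$, the cycle has an edge if $a=2$, a two-edge path if $a=1$, and a two-edge path and a disjoint edge if $a=0$. ∎

The next observation is standard; compare [12]. The *sides* of a 6-cycle are its two triples of alternate vertices.

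**Lemma 4.** *Let $C$ be a chorded cycle with $|C|\ge5$, and let $v\notin V(C)$. Suppose that $V(C)\cup\{v\}$ spans no chorded cycle shorter than $C$. Then $\deg(v,C)\le3$. If equality holds, then either $|C|=5$ and $v$ is adjacent to both ends of an edge of $C$, or $|C|=6$ and $v$ is complete to a side of $C$.*

*Proof.* Any three neighbours of $v$ split $C$ into three arcs. Replacing the interior of one arc by $v$ gives a chorded cycle, so each arc has at most two edges. This gives the description of equality. Four neighbours would split $C$ into four arcs, any two consecutive ones having at most two edges in total. That would force $|C|=4$. ∎

**Lemma 5.** *Let $H$ be a graph without two disjoint diamonds. Let $D$ be a diamond of $H$ that maximizes $e(R)$, where $R=V(H)\setminus V(D)$. If $r=|R|\ge32$, then $e(R,D)\le (5r+13)/2$.*

*Proof.* Put $f(v)=\deg(v,R)$ and $s=e(R,D)$, and suppose $s>(5r+13)/2$. At least $s+5$ edges meet $D$. If a diamond $D'$ has $i$ vertices in $R$, then at most $\sum_{v\in D'}f(v)+4i+3(4-i)-5$ edges meet $D'$. By the choice of $D$,
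$$s\le \sum_{v\in D'}f(v)+i+2. \tag{1}$$

Since $D$ has a perfect matching, it has an edge $xy$ with $f(x)+f(y)\ge s/2$ and $f(x)\ge f(y)$. Then $x$ and $y$ have more than $r/4+3$ common neighbours in $R$. Any two of these, $u$ and $u'$, form a diamond with $x$ and $y$. So (1) gives
$$2f(x)+f(u)+f(u')\ge s-4>5r/2.$$
Hence all but at most one of these common neighbours $u$ satisfy $f(x)+f(u)>5r/4$, and so have more than $r/4$ neighbours in $N(x)\cap R$.

Thus $N(x)\cap R$ spans more than $r^2/32\ge r$ edges. It therefore contains a path $v_1v_2v_3v_4$, since otherwise all its components would be stars or triangles.

As $H[R]$ is diamond-free, $f(v_j)+f(v_{j+1})\le r+1$ for $j=1,2,3$. Adding these inequalities shows that $f$ sums to at most $3(r+1)/2$ on one of the paths $v_1v_2v_3$ and $v_2v_3v_4$. That path forms a diamond with $x$. Now (1) gives $s\le r+3(r+1)/2+5=(5r+13)/2$, a contradiction. ∎

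## 3. The coarse structure

In Sections 3 and 4, $G$ satisfies the hypotheses of Theorem 1 and $\nu(G)<k$. Put $p=d+50$, so that $k\ge500p$. Call a vertex *heavy* if its degree is at least $3k-d$, and *light* otherwise. The light vertices form a clique.

**Proposition 6.** *There is a partition $V(G)=A_0\cup B_0\cup X_0$ in which $A_0$ and $B_0$ are independent sets of heavy vertices, $|X_0|\le18p$, and $|A_0|\le3k+p$.*

*Proof.* If $n\le4k+86$, then $\sigma_2(G)\ge4n/3-1$, and the Kostochka–Yu theorem gives $\nu(G)\ge k$. So $n\ge4k+87$.

Call a family of disjoint chorded cycles *admissible* if it leaves at least $87$ vertices uncovered. Let $n_i$ denote its number of members of length $i$. Choose an admissible family $\mathcal C$, with uncovered set $R$, such that

1. $(n_4,n_5,n_6,\dots)$ is lexicographically maximum;
2. subject to this, $e(R)$ is maximum.

Then $|\mathcal C|\le k-1$. Let $W$ be the set of vertices outside the diamonds of $\mathcal C$. Let $O\supseteq R$ be the set of vertices outside the members of length at most six.

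Every family of disjoint diamonds is admissible, so $n_4$ is the maximum number of disjoint diamonds in $G$. Thus $G[W]$ is diamond-free and contains at most three light vertices. Also, Lemma 5 applies to $G[R\cup V(D)]$ for each diamond $D\in\mathcal C$.

By condition 1, Lemma 4 applies to every $v\in R$ and every member of length at least five. It also applies to every $v\in O$ and every member of length five or six, because we may discard the longer member containing $v$, if there is one.

**Step 1: most members are hexagons.** Put $r=|R|$. We first show that $G[R]$ has average degree at most $48$. Since $G[R]$ is diamond-free,
$$\sum_{v\in R}\deg(v,R)^2=\sum_{uv\in E(G[R])}\bigl(\deg(u,R)+\deg(v,R)\bigr)\le(r+1)e(R).$$
By Cauchy–Schwarz, the average degree is at most $(r+1)/2$. This suffices if $r\le95$. If $r\ge96$, put $N=r-87$. By condition 1, no $N$-subset of $R$ spans a chorded cycle, so each spans at most $2(N-1)$ edges. Averaging over these subsets gives $2e(R)/r\le4(r-1)/(r-87)<48$.

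Let $U$ be the set of heavy vertices in $R$. Then $|U|\ge r-3\ge84$, and
$$\sum_{u\in U}\deg(u,R)\le48(|U|+3)\le50|U|. \tag{2}$$

Call $C\in\mathcal C$ *rich* if $e(U,C)>8|U|/3$. Only hexagons can be rich:

- If $|C|=4$, Lemma 5 gives $e(U,C)\le5|U|/2+14\le8|U|/3$.
- If $|C|=5$, the ends of each edge of $C$ have at most one common neighbour in $U$. So Lemma 4 gives $e(U,C)\le2|U|+5$.
- If $|C|\ge7$, Lemma 4 gives $e(U,C)\le2|U|$.

Let $h$ be the number of rich hexagons. Averaging degrees over $U$ gives $3k-d\le50+3h+\frac83(k-1-h)$. That is,
$$k-h\le3p-8. \tag{3}$$

**Step 2: the case $|O|\le92$.** Here $n\le6k+86$. Let $F$ be the graph induced by the heavy vertices of $W$, and put $X_0=V(G)\setminus V(F)$. By (3), $|X_0|\le4(k-h)+3\le12p$. Hence $\delta(F)\ge3k-13p>2|F|/5$.

The neighbourhoods in $F$ of the vertices of a triangle would pairwise share at most one vertex. This would give $|F|\ge3\delta(F)-3$, which is false. So $F$ is triangle-free, and it is bipartite by the Andrásfai–Erdős–Sós theorem. Take $A_0$ to be its smaller class and $B_0$ the other class.

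**Step 3: the case $|O|\ge93$.** Let $H$ be the set of vertices of the rich hexagons. Then
$$G[H\cup O]\text{ does not contain }h+1\text{ disjoint hexagons}. \tag{4}$$
Otherwise these hexagons and the non-rich members of length at most six would form an admissible family contradicting condition 1.

Let $C$ be rich. More than $2|U|/3$ vertices of $U$ are complete to a side of $C$. Name the sides $A_C$ and $B_C$ so that the set $U_C$ of vertices of $U$ complete to $A_C$ has size greater than $|U|/3\ge28$. With unions over rich $C$, put
$$A_1=\bigcup A_C,\qquad T=O\cup\bigcup B_C.$$

Any set $Q\subseteq T$ with $|Q|\le12$ can be *freed*, as follows. In each rich $C$, replace the vertices of $Q\cap B_C$ by vertices of $U_C\setminus Q$, using distinct vertices throughout. This gives $h$ disjoint hexagons in $G[H\cup O]-Q$, each containing its original set $A_C$.

By freeing and (4), $G[T]$ contains no hexagon, and in particular no $K_{3,3}$. Therefore
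$$\text{for each rich }C,\text{ at most two vertices of }T\text{ are complete to }B_C. \tag{5}$$
Thus $|U_C|>2|U|/3-2$ for each rich $C$, and any two vertices of $A_1$ have at least two common neighbours in $U$. Since $G[W]$ is diamond-free, $A_1$ is independent.

Call $v\in T$ *typical* if it is complete to $A_C$ for all but at most $k/10$ rich hexagons $C$. By (3), $h\ge 9k/10+2$. So for any set of at most nine typical vertices, there are two sets $A_C$ to which all of them are complete. In particular, the typical vertices form an independent set.

Let $E$ be the set of vertices of $T$ that

- (i) are light, or
- (ii) are complete to $B_C$ for at least $k/20$ rich hexagons $C$, or
- (iii) have at least nine typical neighbours.

At most three vertices satisfy (i). By (5), at most $40$ satisfy (ii).

Suppose three vertices $y_1,y_2,y_3$ satisfy (iii). They are not typical, and we can choose disjoint triples $Q_i$ of typical neighbours of $y_i$. Choose distinct rich $C,C'$ such that these nine typical vertices are complete to $A_C\cup A_{C'}$. Free the nine vertices together with $y_1,y_2,y_3$, and discard the two hexagons containing $A_C$ and $A_{C'}$. Split $A_C\cup A_{C'}$ into three pairs. Each $Q_i$ forms a $K_{3,3}$ with $y_i$ and one of these pairs. This gives $h+1$ disjoint hexagons, contrary to (4). Hence $|E|\le45$.

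We claim that every $v\in T\setminus E$ is typical. Let $x(v)$ be the number of rich hexagons having a side to which $v$ is complete. It suffices to prove
$$\deg(v)\le14p+4(k-h)+2h+x(v). \tag{6}$$
Indeed, $v$ is heavy, so (3) and (6) give
$$h-x(v)\le14p+d+(k-h)\le18p\le k/20.$$
Since (ii) fails for $v$, it is then typical.

First let $v\in B_C\setminus E$. By (2), some $u\in U_C$ has $\deg(u,R)\le150$. Replace $v$ by $u$ in $C$. The new family still satisfies condition 1, and its uncovered set is $R'=(R\setminus\{u\})\cup\{v\}$. Condition 2 gives $\deg(v,R')\le150\le14p$. By Lemma 4 for the new family, $v$ has at most $2h+x(v)$ neighbours on the $h-1$ unchanged rich hexagons. It has at most four neighbours on each of the at most $k-h$ other members. This proves (6).

Now suppose that the set $Y$ of non-typical vertices of $O\setminus E$ is nonempty. We have $\nu(G[Y])<k-h\le3p$. By Finkel's theorem, $|Y|<12p$ or $\delta(G[Y])<9p$. In either case some $v\in Y$ has $\deg(v,Y)<12p$. Since (iii) fails for $v$,
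$$\deg(v,O)\le12p+|E|+8\le14p.$$
Applying Lemma 4 to the members of length five and six again gives (6). So $v$ is typical, a contradiction. The claim follows.

Let $B_0=T\setminus E$, and let $A_0$ be the set of heavy vertices of $A_1$. Both are independent sets of heavy vertices, and $|A_0|\le3h<3k$. By (3), the number of remaining vertices is at most $6(k-1-h)+45+3\le18p$. ∎

## 4. Proof of Theorem 1

Lemma 3 gives one direction. For the other, take the partition from Proposition 6. Put $q=20p$, so that $k\ge25q$ and $|X_0|\le q$.

Every vertex in one of $A_0,B_0$ has at least $3k-19p$ neighbours in the other. Hence
$$|A_0|,|B_0|\ge3k-q,\quad\text{and each vertex of }B_0\text{ misses at most }q\text{ vertices of }A_0. \tag{7}$$

Every vertex $v$ has at least $3k-39p$ neighbours in $A_0\cup B_0$. This is clear unless $v\in X_0$ and $v$ misses some $b\in B_0$. In that case $\deg(b)\le|A_0|+|X_0|\le3k+19p$. The Ore condition then gives $\deg(v)\ge3k-21p$, which suffices.

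Define
$$A=\{v:\deg(v,A_0)<7q\},\qquad B=\{v:\deg(v,B_0)<7q\},\qquad Z=V(G)\setminus(A\cup B).$$
This is a partition with $A_0\subseteq A$ and $B_0\subseteq B$. Moreover,
$$\begin{gathered}\text{each vertex of }B\text{ misses at most }9q\text{ vertices of }A_0,\\ \text{each vertex of }A\text{ has at least }3k-9q\text{ neighbours in }B_0.\end{gathered} \tag{8}$$

Call $G$ *balanced* if $|B_0|\le3k+5q$. In that case each vertex of $A$ misses at most $14q$ vertices of $B_0$. Since $|A_0|,|B_0|\ge74q$, we obtain:

> **(9)** Any two or three vertices of $B$ have at least $30q$ common neighbours in $A_0$. If $G$ is balanced, then any two or three vertices of $A$ have at least $30q$ common neighbours in $B_0$.

Let $J=G[A]\cup G[B]$. Every edge of $J$, and every piece, meets $X_0$.

**Lemma 7.** *Let $A'\subseteq A$ and $B'\subseteq B$ be obtained by deleting at most $4q$ vertices in total. If $k-q\le m\le k$ and $|A'|,|B'|\ge3m$, then $G[A'\cup B']$ contains $m$ disjoint hexagons.*

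*Proof.* Choose $A''\subseteq A'$ and $B''\subseteq B'$, each of size $3m$. Call $a\in A''$ *bad* if $a\notin A_0$ or $a$ misses more than $k/2$ vertices of $B''\cap B_0$. Otherwise call it *good*. By (7), there are at most $3kq$ non-edges between $A_0$ and $B''\cap B_0$. So at most $q+6q=7q$ vertices are bad.

For each bad vertex in turn, choose three unused neighbours in $B'\cap B_0$. Then choose two unused good vertices adjacent to all three. By (8) and (7), at least $3k-9q-4q-21q$ vertices are available for the first choice and at least $3m-3q-21q$ for the second. This covers the bad vertices by disjoint copies of $K_{3,3}$.

Let $N$ be the number of unused vertices of $A''$. They are all good, $3\mid N$, and $N\ge3k-24q$. Consider the bipartite graph between them and $N$ unused vertices of $B''$. A vertex in the first class misses at most $k/2+q$ vertices of the second. A vertex in the second class misses at most $9q$ of the first. Also
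$$k/2+10q\le N/2-1.$$
By Hall's theorem there is a perfect matching $a_1b_1,\dots,a_Nb_N$.

Join indices $i\ne j$ when both $a_ib_j$ and $a_jb_i$ are edges. This auxiliary graph has minimum degree at least $N/2$. By Dirac's theorem, it can be partitioned into three-vertex paths. A path $ij\ell$ gives the cycle $a_ib_ia_jb_\ell a_\ell b_ja_i$ with chord $a_jb_j$. Together with the copies of $K_{3,3}$, these give $m$ disjoint hexagons. ∎

**Lemma 8.** *The partition $(A,B,Z)$ is a $k$-barrier.*

*Proof.* Suppose some family of disjoint pieces has total gain $(\alpha,\beta)$ with $|A|+\alpha\ge3k$ and $|B|+\beta\ge3k$. If $G$ is not balanced, discard the paths inside $A$. This does not change $\alpha$. Let $j\le q$ be the number of remaining pieces.

We extend these pieces one at a time to disjoint diamonds. At each stage at most $4q$ vertices must be avoided.

- A diamond is left as it is.
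- To a path with $i$ edges inside $B$, add $3-i$ common neighbours in $A_0$, using (9). Treat paths inside $A$ symmetrically.
- For $z\in Z$ with gain $(2,1)$, choose two neighbours in $B_0$, and then a neighbour in $A_0$ adjacent to both. For gain $(1,2)$, choose one neighbour in $B_0$, and then two neighbours in $A_0$ adjacent to it. Both are possible by (7), since $z$ has at least $7q$ neighbours in each of $A_0$ and $B_0$.

For each resulting diamond $D$, the vector $(3-|D\cap A|,3-|D\cap B|)$ is at least the gain of its piece. So at least $|A|+\alpha-3j\ge3(k-j)$ vertices of $A$ remain uncovered. The same holds for $B$ if $G$ is balanced. Otherwise at least $|B_0|-4q>3k$ vertices of $B$ remain.

Lemma 7 now supplies $k-j$ further disjoint chorded cycles, contradicting $\nu(G)<k$. ∎

**Lemma 9.** *The width of $(A,B,Z)$ is at most $2d-1$.*

*Proof.* Let $M$ be a maximum matching of $J$. Put $\mu=|M|\le q$ and $I=(A\cup B)\setminus V(M)$. We use a Hall-type argument familiar from kernelization; compare [13].

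For $v\in V(M)$, let $L(v)=N_J(v)\cap I$. For $e\in M$, let $L(e)$ be the set of common neighbours of the ends of $e$ that lie in $I$ and in the part, $A$ or $B$, not containing $e$. For $S\subseteq V(M)\cup M$, put $L(S)=\bigcup_{s\in S}L(s)$.

Choose an inclusion-maximal $S$ with $|L(S)|\le2|S|$. Then $|L(S)|\le6q$. By maximality, every nonempty $S'$ disjoint from $S$ has $|L(S')|>2|S'|$. So Hall's theorem gives pairwise disjoint two-element sets $P(s)\subseteq L(s)$, one for each $s\in (V(M)\cup M)\setminus S$.

Let $Y=V(M)\setminus S$, and write $y'$ for the $M$-partner of $y\in Y$. Since $M$ has no augmenting path of length three, $y'$ has no $J$-neighbour in $I$. In particular, $y'\notin Y$. Since $M$ has no augmenting path of length five, no two of these partners are adjacent in $J$. Thus $V(M)\setminus\{y':y\in Y\}$ is a vertex cover of $J$, and the width is at most
$$w=|Z|+2\mu-|Y|.$$

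By (9), $|L(e)|\ge28q$ if $e$ lies inside $B$ or if $G$ is balanced. So all edges of $M\cap S$ lie inside $A$, and there are none if $G$ is balanced.

Choose $a\in A_0$ and $b\in B_0$ outside $V(M)\cup L(S)$. All their $J$-neighbours lie in $Y$, and $b$ misses an end of each edge of $M\cap S$. As $a$ and $b$ are heavy,
$$|A|+|Z|+|Y\cap B|-|M\cap S|\ge3k-d,\qquad |B|+|Z|+|Y\cap A|\ge3k-d. \tag{10}$$

Each $e\in M\setminus S$ forms a diamond with $P(e)$, of gain $(1,1)$. An edge $yy'$ with $y\in Y$ also forms a two-edge path with a vertex of $P(y)$. This path has gain $(2,0)$ if $y\in B$, and $(0,2)$ if $y\in A$. Choosing at most one of these pieces for each edge of $M$, together with all vertices of $Z$, gives a family of disjoint pieces.

Suppose $G$ is balanced. We can obtain the following gains, where each $\varepsilon\in\{(1,0),(0,1)\}$ is chosen independently:

- $(1,1)+\varepsilon$ from each vertex of $Z$;
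- $(1,0)+\varepsilon$ from each edge of $M$ meeting $Y\cap B$;
- $(0,1)+\varepsilon$ from each edge of $M$ meeting $Y\cap A$;
- $(1,1)$ from each of the other $\mu-|Y|$ edges of $M$.

Split the choices of $\varepsilon$ as evenly as possible. By (10), both $|A|+\alpha$ and $|B|+\beta$ are then at least
$$3k-d+\mu-|Y|+\lfloor(|Z|+|Y|)/2\rfloor=3k-d+\lfloor w/2\rfloor.$$
Lemma 8 gives $w\le2d-1$.

Suppose $G$ is not balanced. Use gain $(2,1)$ for each vertex of $Z$, the path for each edge of $M$ meeting $Y\cap B$, and the diamond for every other edge of $M\setminus S$. Then $|B|+\beta\ge|B|>3k$. By (10),
$$|A|+\alpha=|A|+2|Z|+\mu-|M\cap S|+|Y\cap B|\ge3k-d+|Z|+\mu.$$
Lemma 8 gives $|Z|+\mu\le d-1$, so $w\le2d-2$. ∎

Lemmas 3, 8 and 9 prove Theorem 1. ∎

## 5. Proof of Theorem 2

**The listed graphs have $\nu<k$.** In (a), every chorded cycle has at least three vertices in the first class.

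In (b), every chorded cycle has at least two vertices in the first class. One with exactly two uses an added edge, possibly as its chord. The added edges pairwise intersect, so $k$ disjoint chorded cycles would need $3k-1$ vertices of that class.

For (c), (d) and (e), apply $(\ast)$ with $(n,t)=(6k-3,1)$, $(6k-5,2)$, $(6k-6,2)$ and $(6k-7,3)$.

**There are no others.** Suppose $\nu(G)<k$, and take the barrier of Section 4 with $d=2$. The graph $J$ has a vertex cover of size at most three and maximum degree less than $8q$. So it has at most $24q$ non-isolated vertices. Since $|A_0|,|B_0|\ge74q$, both $A_0$ and $B_0$ contain vertices isolated in $J$. These vertices are heavy, so
$$x:=|A|+|Z|-(3k-2)\ge0,\qquad y:=|B|+|Z|-(3k-2)\ge0.$$

*Case 1: the ends of some edge of $J$ have fewer than $30q$ common neighbours in the opposite part.* By (9), this edge lies inside $A$ and $G$ is not balanced, so $|B|>3k$. Some vertex of $B_0$ is isolated in $J$ and misses an end of the edge. Hence $|A|+|Z|\ge3k-1$. The barrier condition gives $|A|+2|Z|\le3k-1$, so $Z=\emptyset$ and $|A|=3k-1$.

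The barrier condition now shows that $B$ is independent, and that the ends of each edge inside $A$ have at most one common neighbour in $B$. Each vertex of $B_0$ is heavy, so it misses at most one vertex of $A$.

If $A$ spanned two edges, all but at most two vertices of $B_0$ would miss an end of each. The two edges would then share an end having at most two neighbours in $B_0$, contrary to (8). So $A$ spans exactly one edge, and (a) holds.

*Case 2: the ends of every edge of $J$ have at least $30q$ common neighbours in the opposite part.* Then every matching of $J$ with at most two edges extends to disjoint diamonds, each of gain $(1,1)$. The rest of the argument is symmetric in $A$ and $B$, so assume $x\le y$.

Each vertex of $Z$ is already counted in both $x$ and $y$, so its remaining gain is $(1,0)$ or $(0,1)$. With this convention, the barrier condition says that disjoint pieces cannot raise both coordinates of $(x,y)$ to at least $2$. In particular, $J$ has no two disjoint edges, so its edges, if any, form a star or a triangle.

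Suppose $J$ has an edge. Then $\max(1-x,0)+\max(1-y,0)>|Z|$, which leaves two possibilities.

- $|Z|=1$ and $x=y=0$. This gives (d).
- $Z=\emptyset$ and $x=0$. This gives (b) unless $B$ contains a two-edge path. Such a path has gain $(2,0)$ and forces $y\le1$. Then $y=0$ gives (b) with the classes exchanged, and $y=1$ gives (c).

Finally, suppose $J$ has no edge. Then $\max(2-x,0)+\max(2-y,0)>|Z|$, and the possibilities are as follows.

| Size of $Z$ | $(x,y)$ | $G$ is a spanning subgraph of | Type |
|---|---|---|---|
| 0 | $x=0$ | $K_{3k-2,n-3k+2}$ | (b) |
| 0 | $x=1$ | $K_{3k-1,n-3k+1}$ | (a) |
| 1 | $x=0$ | $K_{1,3k-3,n-3k+2}$ | (b) |
| 1 | $(1,1)$ | $K_{1,3k-2,3k-2}$ | (c) |
| 2 | $(0,0)$ | $K_{1,1,3k-4,3k-4}$ | (e) |
| 2 | $(0,1)$ | $K_{1,1,3k-4,3k-3}$ | (d) |
| 3 | $(0,0)$ | $K_{1,1,1,3k-5,3k-5}$ | (e) |

This completes the proof. ∎
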